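\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\R}{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of regularity for doubly nonlocal problems\\ with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Giacomoni, Goel and Sreenadh proved that weak solutions of the critical fractional Choquard problem $(P)$ below are bounded and H\"older continuous for every $0<\mu<N$. We give a short proof. By the symmetry of the Riesz kernel, the Choquard term is dominated on each superlevel set by the local critical term, and a single truncation argument then gives boundedness. We also recover their explicit $L^\infty$ estimate, and say how large the level $R$ in it should be taken.

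\medskip
\noindent\textbf{Key words}: Choquard equation, fractional Laplacian, critical exponent, boundedness, truncation.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35B45, 35B65, 35B33, 35R11}
\end{abstract}

\section{Introduction}
This article concerns the weak solutions of
\begin{equation*}
(P)\;\left\{
\begin{aligned}
(-\De)^s u&=g(x,u)+\left(\int_\Om\frac{F(u(y))}{|x-y|^\mu}\,dy\right)f(u)&&\text{in }\Om,\\
u&=0&&\text{in }\R^N\setminus\Om .
\end{aligned}\right.
\end{equation*}
Here $\Om\subset\R^N$ is a bounded smooth domain, $N\ge2$, $0<s<1$, $0<\mu<N$ and $F'=f$. Both nonlinearities may grow critically, $g$ for the Sobolev inequality and $F$ for the Hardy--Littlewood--Sobolev inequality. No sign condition is imposed on $u$, $f$ or $g$.

Convolution nonlinearities of this kind go back to the models of Pekar and Choquard; see the survey \cite{guide}. For the Laplacian in $\R^N$, Moroz and Van Schaftingen \cite{MVS} obtained regularity at critical growth from a nonlocal version of the Brezis--Kato estimate \cite{BK}. Building on their method, Giacomoni, Goel and Sreenadh \cite[Theorem 2.2]{GGS} proved that every weak solution of $(P)$ lies in $L^\infty(\R^N)\cap C^s(\R^N)$. Their proof starts from a weighted interpolation inequality for the Riesz potential. It approximates $u$ by Lax--Milgram solutions of linear problems, and raises their integrability until the potential of $F(u)$ is seen to be bounded. A second Brezis--Kato step and a Moser iteration then give $u\in L^\infty$. The method of \cite{MVS} also underlies the boundedness results in \cite{CGT} and, more recently, in \cite{CCD}.

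More direct arguments are available under additional hypotheses. Biswas and Tiwari \cite{BT} and Ambrosio \cite{A} test the equation itself with powers of $u$. Their operators are quasilinear, and for a linear operator of order $2s$ their assumption on the kernel reads $\mu<4s$. For the pure critical power, Mukherjee and Sreenadh \cite{MS} use a De Giorgi iteration, as do Giacomoni, Mukherjee and Sharma \cite{GMS} for a mixed operator. These two works are the closest to ours in the choice of test functions.

Our purpose is to prove the theorem of \cite{GGS} directly, for general $f$, $g$ and all $0<\mu<N$. With $q=\frac{2N}{N-2s}$ and $p=\frac{2N-\mu}{N-2s}$, the proof rests on the inequality
\begin{equation}\label{key}
\int_{\{v>t\}}\int_\Om\frac{v(x)^p\,v(y)^p}{|x-y|^\mu}\,dy\,dx\le C\,\|v\|_{L^q(\Om)}^{2p-q}\int_{\{v>t\}}v^q\,dx\qquad(v\ge0,\ t>0).
\end{equation}
Although $y$ runs over all of $\Om$, the right side contains the full first power of $\int_{\{v>t\}}v^q$. A direct use of the Hardy--Littlewood--Sobolev inequality gives only the power $p/q<1$. By \eqref{key}, a truncation argument treats the Choquard term exactly like the term $|u|^{q-1}$. We therefore need no auxiliary problems, no power test functions and no intermediate gain of integrability. Inequality \eqref{key} follows in a few lines from H\"older's inequality and symmetry.

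The remaining ingredients are classical. The splitting of the potential at an optimized radius is Hedberg's \cite{H}. Ordering two points by the size of the function is in the spirit of the layer cake proof of the Hardy--Littlewood--Sobolev inequality \cite[Section 4.3]{LL}. The iteration on levels is that of De Giorgi and Stampacchia \cite{DG,St}. As in \cite{GGS}, the passage from $L^\infty$ to $C^s$ is the linear estimate of Ros-Oton and Serra \cite{RS}.

\section{Functional framework and main results}
Let $X_0=\{u\in H^s(\R^N):u=0\text{ a.e. in }\R^N\setminus\Om\}$, with
\[
\langle u,\phi\rangle=\int_{\R^N}\int_{\R^N}\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad\|u\|^2=\langle u,u\rangle .
\]
We normalize $(-\De)^s$ to be the operator of this form, and write $|\cdot|_r$ for the norm of $L^r(\Om)$. Throughout,
\[
q=2^*_s=\frac{2N}{N-2s},\qquad p=\frac{2N-\mu}{N-2s},\qquad\theta=2p-q,\qquad I[h](x)=\int_\Om\frac{h(y)}{|x-y|^\mu}\,dy .
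\]
Thus $1<p<q$ and $\theta>0$. The Sobolev inequality \cite[Theorem 6.5]{DPV} provides $S=S(N,s)>0$ with $S|\phi|_q^2\le\|\phi\|^2$ for $\phi\in X_0$. For a given $u\in L^q(\Om)$ we put
\[
T(k)=\Big(\int_{\{|u|>k\}}|u|^q\,dx\Big)^{1/q},
\]
which decreases to $0$ as $k\to\infty$.

We assume that $F\in C^1(\R)$, $f=F'$, that $g$ is a Carath\'eodory function, and that for some $A>0$ and $t_0\ge1$,
\begin{equation}\tag{H}\label{H}
\begin{aligned}
|F(t)|+|tf(t)|&\le A\max\{1,|t|\}^p&&\text{for }t\in\R,\\
|g(x,t)|&\le A|t|^{q-1}&&\text{for }x\in\Om,\ |t|\ge t_0 .
\end{aligned}
\end{equation}
The second line is the hypothesis of \cite{GGS} on $g$. Their hypothesis on $f$ is $|tf(t)|\le C(|t|^{\frac{2N-\mu}{N}}+|t|^p)$. It gives $|f(t)|\le2C\max\{1,|t|\}^{p-1}$, and hence the first line by integration.

\begin{Definition}
A weak solution of $(P)$ is a function $u\in X_0$ such that
\[
\langle u,\phi\rangle=\int_\Om g(x,u)\phi\,dx+\int_\Om I[F(u)]\,f(u)\phi\,dx\qquad\text{for all }\phi\in X_0 .
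\]
\end{Definition}

\begin{Theorem}\label{thm1}
Assume \eqref{H} and let $u$ be a weak solution of $(P)$. Then $u\in L^\infty(\R^N)$. More precisely, there is $C_0=C_0(N,s,\mu,|\Om|,A)>0$ such that
\begin{equation}\label{bound}
|u|_\infty\le2R\qquad\text{whenever }R\ge t_0\text{ and }\ C_0(1+|u|_q)^\theta\,T(R)^{q-2}\le1 .
\end{equation}
If $g$ is bounded on $\Om\times[-t_0,t_0]$, then $u\in C^s(\R^N)$.
\end{Theorem}

The last condition on $g$ is implicit in \cite{GGS}, whose proof uses $|g(x,t)|\le C(1+|t|^{q-1})$ for all $t$. It cannot be omitted (Remark \ref{remg}). The same argument yields the explicit estimate in the form stated in \cite{GGS}.

\begin{Theorem}\label{thm2}
Assume \eqref{H} and let $\gamma=\max\{1,\theta-\frac N{2s}(q-p)\}$. There is $C=C(N,s,\mu,|\Om|,A,t_0)>0$ such that every weak solution of $(P)$ satisfies
\begin{equation}\label{E}
|u|_\infty\le C(1+|u|_q)^{\frac2{(q-1)(q-2)}}\left(1+\Big((1+|u|_q)\big(|u|_q^q+R^q|u|_{q-1}^{q-1}\big)\Big)^{\frac q2}\right)^{\frac2{q(q-1)}}
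\end{equation}
for every $R>0$ so large that
\begin{equation}\label{tail}
T(R)^{q-2}\le\frac1{2C(1+|u|_q)^\gamma}.
\end{equation}
\end{Theorem}

In \cite[Theorem 2.2]{GGS}, estimate \eqref{E} is stated for $R$ large enough and subject to \eqref{tail} with exponent $1$ in place of $\gamma$. Since $\gamma\ge1$, our levels meet that condition, so Theorems \ref{thm1} and \ref{thm2} give this statement for all $0<\mu<N$. One may also read it in a stronger way, as a claim about \emph{every} $R$ that satisfies the condition with exponent $1$. Theorem \ref{thm2} proves this when $\gamma=1$, that is, when
\[
\mu\ge\frac{2s(N+2s)}{N+4s},
\]
and in particular for all $\mu\ge2s$. Without a restriction on $\mu$ the stronger claim is false, as Proposition \ref{example} shows. We do not claim that $\gamma$ is optimal.

Section 3 contains two elementary lemmas, and Section 4 deduces both theorems from them. Section 5, which the proofs do not use, gives some remarks and the counterexample.

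\section{Preliminary results}
Part (ii) of the first lemma is inequality \eqref{key}.

\begin{Lemma}\label{riesz}
There is $c=c(N,\mu)$ such that, for all $0\le v\in L^q(\Om)$ and $t>0$,
\begin{itemize}
\item[(i)] $I[v^p\chi_{\{v\le t\}}](x)\le c\,|v|_q^\theta\,t^{q-p}$ for every $x\in\Om$;
\item[(ii)] $\displaystyle\int_{\{v>t\}}v^p\,I[v^p]\,dx\le2c\,|v|_q^\theta\int_{\{v>t\}}v^q\,dx$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) We may assume $|v|_q>0$. On $\{|x-y|<\rho\}$ use $v\le t$. On the complement use H\"older's inequality with the conjugate exponents $q/p$ and $2N/\mu$. This gives
\[
I[v^p\chi_{\{v\le t\}}](x)\le t^p\int_{|z|<\rho}\frac{dz}{|z|^\mu}+|v|_q^p\Big(\int_{|z|\ge\rho}\frac{dz}{|z|^{2N}}\Big)^{\frac\mu{2N}}\le\frac c2\big(t^p\rho^{N-\mu}+|v|_q^p\,\rho^{-\mu/2}\big).
\]
For $\rho=(|v|_q/t)^{q/N}$, both terms in the last bracket equal $|v|_q^\theta\,t^{q-p}$.

(ii) Let $E=\{(x,y)\in\Om^2:v(x)>t,\ v(y)\le v(x)\}$. If $v(x)>t$, then $(x,y)\in E$ or $(y,x)\in E$. By the symmetry of the integrand, and then by (i) at the level $v(x)$,
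\[
\int_{\{v>t\}}v^p\,I[v^p]\,dx\le2\iint_E\frac{v(x)^p\,v(y)^p}{|x-y|^\mu}\,dy\,dx\le2c\,|v|_q^\theta\int_{\{v>t\}}v(x)^p\,v(x)^{q-p}\,dx.\qedhere
\]
\end{proof}

\begin{Lemma}\label{levels}
Let $u\in L^q(\Om)$, $\Lambda,K>0$ and $\sigma=4^{-1/(q-2)}$. Suppose that
\[
\big|(|u|-k)^+\big|_q^2\le\Lambda\,T(k)^q\quad\text{for all }k\ge K,\qquad\text{and}\qquad16\Lambda\,T(K)^{q-2}\le\sigma^2 .
\]
Then $|u|_\infty\le2K$.
\end{Lemma}
\begin{proof}
Put $k_j=(2-2^{-j})K$ and $T_j=T(k_j)$ for $j\ge0$. Where $|u|>k_{j+1}$ we have $|u|-k_j\ge(1-k_j/k_{j+1})|u|\ge2^{-j-2}|u|$. Hence $T_{j+1}^2\le4^{j+2}\Lambda T_j^q$. If $T_j\le\sigma^jT_0$, then $T_j^{q-2}\le4^{-j}T_0^{q-2}$, and so
\[
T_{j+1}^2\le16\Lambda T_0^{q-2}\,T_j^2\le\sigma^2T_j^2 .
\]
By induction, $T(2K)\le T_j\le\sigma^jT_0$ for all $j$. Thus $T(2K)=0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
For the H\"older continuity we use the following linear result.

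\begin{Proposition}[{\cite[Proposition 1.1]{RS}}]\label{linear}
Suppose that $\Om$ is bounded and Lipschitz and has the exterior ball property. If $h\in L^\infty(\Om)$ and $u\in X_0$ solves $(-\De)^su=h$ weakly in $\Om$, then $u\in C^s(\R^N)$ and $\|u\|_{C^s(\R^N)}\le C(\Om,s)|h|_\infty$.
\end{Proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $m=1+|u|_q$ and $v=\max\{1,|u|\}$ in $\Om$, so that $|v|_q\le(1+|\Om|^{1/q})\,m$. For $k\ge t_0$ let $\phi=G(u)$, where $G(t)=(|t|-k)^+\operatorname{sign}t$. The function $G$ is nondecreasing and $1$-Lipschitz, with $G(0)=0$. Therefore $\phi\in X_0$ and $(G(a)-G(b))^2\le(a-b)(G(a)-G(b))$, whence $\|\phi\|^2\le\langle u,\phi\rangle$.

Moreover $|\phi|\le|u|$, and $\phi$ vanishes outside $\{|u|>k\}=\{v>k\}$. On this set $v=|u|$. The Sobolev inequality, the equation and \eqref{H} now give
\begin{equation}\label{energy}
S\big|(|u|-k)^+\big|_q^2\le\langle u,\phi\rangle\le A\,T(k)^q+A^2\int_{\{v>k\}}v^p\,I[v^p]\,dx .
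\end{equation}
By Lemma \ref{riesz}(ii), there is $c_1=c_1(N,s,\mu,|\Om|,A)$ with
\[
\big|(|u|-k)^+\big|_q^2\le c_1m^\theta\,T(k)^q\qquad\text{for all }k\ge t_0 .
\]
Lemma \ref{levels} with $K=R$ yields \eqref{bound}, with $C_0=16c_1/\sigma^2$. Since $T(R)\to0$, every large $R$ is admissible, and $u$ is bounded.

As $\mu<N$ and $\Om$ is bounded, $I[F(u)]f(u)$ is then bounded too. So is $g(x,u)$, if $g$ is bounded on $\Om\times[-t_0,t_0]$. Proposition \ref{linear} gives $u\in C^s(\R^N)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Keep $m$ and $v$ as above, put $M=|u|_q$, and write the right side of \eqref{E} as $C\mathcal B$, so that $\mathcal B\ge1$. The positive constants $M_0,c_2,c_3$ below depend only on $N,s,\mu,|\Om|,A,t_0$, and $C$ is chosen large in terms of these data.

By \eqref{bound} with $R=t_0$, there is $M_0$ such that $M\le M_0$ implies $|u|_\infty\le2t_0$, and hence \eqref{E}. So let $M>M_0$. For $C$ large, \eqref{tail} gives $T(R)\le1$ and $T(R)^q\le M^q/2$. Set
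\[
R_1=\max\{R,t_0\},\qquad K=R_1m^{N/(2s)},\qquad w=v\chi_{\{v>R_1\}} .
\]
Then $|w|_q=T(R_1)\le1$. For $k\ge K$, Lemma \ref{riesz}(i) for $v$ and Lemma \ref{riesz}(ii) for $w$ give
\begin{align*}
\int_{\{v>k\}}v^pI[v^p]\,dx&=\int_{\{v>k\}}v^pI[v^p\chi_{\{v\le R_1\}}]\,dx+\int_{\{w>k\}}w^pI[w^p]\,dx\\
&\le c\Big(|v|_q^\theta\,(R_1/K)^{q-p}+2\Big)T(k)^q .
\end{align*}
By \eqref{energy} and the definition of $\gamma$, the first hypothesis of Lemma \ref{levels} holds with $\Lambda=c_2m^\gamma$. For $C$ large the second follows from \eqref{tail}, since $T(K)\le T(R)$. Hence $|u|_\infty\le2K$.

It remains to compare $K$ with $\mathcal B$. We have $R|u|_{q-1}^{q-1}\ge M^q-T(R)^q\ge M^q/2$. Using also $M>M_0$ and $\frac q{q-2}=\frac N{2s}$, we obtain
\[
\mathcal B^{q-1}\ge m^{\frac q{q-2}}\big(M^q+R^q|u|_{q-1}^{q-1}\big)\ge\tfrac12m^{\frac q{q-2}}M^q(1+R^{q-1})\ge c_3\,m^{\frac{q(q-1)}{q-2}}R_1^{q-1}=c_3K^{q-1}.
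\]
This proves \eqref{E}.
\end{proof}

\section{Remarks and an example}

\begin{Remark}
The proof of \eqref{bound} uses $g(x,t)$ only for $|t|\ge t_0$. It therefore also gives the boundedness of positive solutions for the singular term $g=u^{\beta-1}$, $0<\beta<1$, which is obtained by a separate argument in \cite[Theorem 2.3]{GGS}. Taking $R=t_0$ shows that solutions with small $L^q$ norm are uniformly bounded. This is the bound used in \cite[Section 6]{GGS} to compare $H^s$ and weighted $C^0$ minimizers.
\end{Remark}

\begin{Remark}\label{remg}
The $C^s$ conclusion needs some control of $g$ for bounded $t$. Suppose $0\in\Om$, and let $\eta\in C_c^\infty(\Om)$ equal $1$ near $0$. If $\max\{0,2s-N/2\}<\alpha<s$, then $u=\eta|x|^\alpha$ belongs to $H^{2s}(\R^N)$ but not to $C^s(\R^N)$. It solves $(P)$ with $F=0$ and $g(x,t)=\zeta(t)(-\De)^su(x)$, where $\zeta\in C_c(\R)$ equals $1$ on the range of $u$.
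\end{Remark}

Finally we show that $\gamma$ cannot be replaced by $1$ in \eqref{tail} for all $\mu$.

\begin{Proposition}\label{example}
Let $N=2$, $s=\frac12$ and $0<\mu\le\frac17$, so that $q=4$ and $p=4-\mu$. There are $f_n$, $g_n$ with $|f_n(t)|\le A|t|^{p-1}$ and $|g_n(x,t)|\le A(1+|t|^3)$, where $A$ is independent of $n$, corresponding weak solutions $u_n$ of $(P)$, and levels $R_n$, such that
\[
(1+|u_n|_4)\Big(\int_{\{|u_n|>R_n\}}|u_n|^4dx\Big)^{1/2}\to0,
\]
while for each fixed $C$ estimate \eqref{E} fails for $(u_n,R_n)$ when $n$ is large.
\end{Proposition}
\begin{proof}
We drop the index $n$. All implied constants are independent of $n$ and of $x\in\Om$. Let $\varphi\ge0$ be a first eigenfunction of $(-\De)^{1/2}$ in $X_0$. By Theorem \ref{thm1}, $\varphi\in C^{1/2}(\R^2)$. After a translation and a normalization, $0\in\Om$ and $\max\varphi=\varphi(0)=1$. The function $W=I[\varphi^4]$ is positive. It lies in $C^{1/2}(\overline\Om)$, being the convolution of a compactly supported $C^{1/2}$ function with a locally integrable kernel.

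Fix $\eta\in C_c^\infty(\Om)$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and put
\[
b=n^7(1+n^{34}|x|^2)^{-1/2},\qquad u=n^2\varphi+\eta b,\qquad z=(u-n^2)^+ .
\]
Then $0\le u\le2n^7$, $z\le b\le\min\{n^7,n^{-10}|x|^{-1}\}$ and $\int_{\R^2}b^4=\pi n^{-6}$. The function $U=(1+|x|^2)^{-1/2}$ has the harmonic extension $(|x|^2+(1+x_3)^2)^{-1/2}$ to $\{x_3>0\}$. Hence $(-\De)^{1/2}U=\kappa U^3$ for some $\kappa>0$, and by scaling $(-\De)^{1/2}b=\kappa n^3b^3$. Since $(1-\eta)b$ is bounded in $C^2(\R^2)$ and $n^2\varphi\le u$,
\begin{equation}\label{ex1}
(-\De)^{1/2}u=\kappa n^3b^3+O(1+u^3)\quad\text{in }\Om .
\end{equation}

With $a=\kappa/W(0)$, define
\[
f(t)=4n^{-4}t^3+an^{-1}\big((t-n^2)^+\big)^3\qquad(0\le t\le2n^7).
\]
Extend $f$ continuously by constants, and let $F(t)=\int_0^tf$. Since $7\mu\le1$,
\[
|f(t)|\le(4+a)n^{-1}\min\{|t|,2n^7\}^3\le2(4+a)|t|^{3-\mu}.
\]
Also $b^4=b^{7/3}b^{5/3}\le|x|^{-5/3}$, so $F(u)-n^4\varphi^4=O(n^2b+b^4)=O(|x|^{-5/3})$. As $\frac53+\mu<2$, it follows that $I[F(u)]=n^4W+O(1)$. Using $z\le u$, we get
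\begin{equation}\label{ex2}
I[F(u)]f(u)=an^3Wz^3+O(u^3).
\end{equation}

We claim that $n^3(\kappa b^3-aWz^3)=O(1+u^3)$. If $|x|\ge n^{-6}$, this holds because $z\le b\le n^{-4}$. If $|x|<n^{-6}$ and $n$ is large, then $\eta=1$, $\varphi=1+O(n^{-3})$ and $aW=\kappa+O(n^{-3})$. In that case $u\ge\max\{b,n^2/2\}$ and $0\le b-z\le n^2(1-\varphi)=O(n^{-1})$. So the expression is $O(n^2b^2+z^3)=O(u^3)$, as claimed.

By \eqref{ex1} and \eqref{ex2}, the function $h=(-\De)^{1/2}u-I[F(u)]f(u)$ is $O(1+u^3)$. Thus $u$ solves $(P)$ with
\[
g(x,t)=h(x)\,\frac{1+|t|^3}{1+u(x)^3},
\]
and $g$ has the required growth.

Take $R=2n^2$. On $\{u>R\}$ we have $u\le2b$, so $T(R)^2=O(n^{-3})$. Since $|u|_3$ and $|u|_4$ are $O(n^2)$, we have $(1+|u|_4)T(R)^2\to0$. For fixed $C$, the right side of \eqref{E} is $O(n^{2/3}\cdot n^{16/3})=O(n^6)$, whereas $|u|_\infty\ge n^7$.
\end{proof}

In this example $I[F(u)]$ is of order $n^4$ and $|u|_q$ is of order $n^2$. So the linear bound $|I[F(u)]|_\infty\le C|u|_q$, from which the exponent $1$ is derived in \cite[Section 5]{GGS}, does not hold with a constant independent of $u$.

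\end{document}
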